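# An exact symmetry rule for mean-field spin glasses with arbitrary spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, without replicas, how reflection symmetry governs the appearance of glass order in the generalized Sherrington–Kirkpatrick model. For every bounded symmetric spin distribution, with any number of components, the quenched and annealed free energies coincide if and only if $\beta\|P\|\le1$ for a self-overlap $P$ that maximizes the annealed free energy. For a diagonal spin operator, a paramagnetic phase exists if and only if the spectrum is symmetric. Otherwise glass order is present at all but an explicitly bounded number of temperatures. Under a condition met by all asymmetric three-level operators, the free energy nevertheless has a singularity. The order of the transition in the pure system predicts the paramagnetic phase correctly up to dimension four, and not in general.

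**PACS.** 75.10.Nr, 64.70.-p

In a nonrandom mean-field system the order of the phase transition can be read off from a one-site average. Let a spin $s$ have a bounded distribution $\mu$ with zero mean and moments $A_k$, $A_2>0$. The main example is a traceless diagonal $n\times n$ operator $U\ne0$. For it, $\mu$ gives weight $1/n$ to each diagonal entry and $A_k=\mathrm{Tr}\,U^k/n$. When all couplings equal $1/N$, the magnetization maximizes $\ln\int e^{\beta ms}d\mu-\beta m^2/2$. The transition is of second order, and occurs at $\beta=1/A_2$, exactly when
$$\int e^{hs}d\mu(s)<e^{A_2h^2/2}\qquad\text{for all }h\ne0.\tag{1}$$
Otherwise a nonzero maximizer appears by a jump at some $\beta\le1/A_2$, and the transition is of first order. A nonzero $A_3$ violates (1). For this reason the two orders are commonly associated with the presence and absence of reflection symmetry, that is, of invariance of $\mu$ under $s\to-s$.

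In the random system we allow spins $\sigma_i\in\mathbb R^d$, and denote by $L$ the largest length in the support of $\mu$. Let
$$H=-\frac12\sum_{i,j=1}^NJ_{ij}\,\sigma_i\cdot\sigma_j,\qquad Z=\int e^{-\beta H}d\mu^{N},\qquad f(\beta)=\lim_{N\to\infty}\frac1N\,\mathbb E\ln Z.\tag{2}$$
The matrix $J$ is symmetric, with independent centered Gaussian entries of variance $(1+\delta_{ij})/N$. Its diagonal adds to $H$ a term of bounded variance, which changes neither $f$ nor the limits in probability of the overlaps. We call $f$ the free energy, omitting the factor $-kT$.

The overlaps of replicas are the $d\times d$ matrices $R_{ab}=N^{-1}\sum_i\sigma^a_i(\sigma^b_i)^T$. We write $|\cdot|$ for the Hilbert–Schmidt norm and $\|\cdot\|$ for the operator norm, so that $\mathbb E\,H(\sigma^1)H(\sigma^2)=N|R_{12}|^2/2$. Put $Q_N=\mathbb E\langle|R_{12}|^2\rangle$, where $\langle\cdot\rangle$ is the Gibbs average. The system is *paramagnetic* if $Q_N\to0$ and has *glass order* if $\liminf Q_N>0$.

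Gribova, Ryzhov, Schelkacheva and Tareyeva [1] studied this generalization of the Sherrington–Kirkpatrick model [2] in the replica-symmetric (RS) approximation and proposed a symmetry rule. A second-order pure transition should give a glass transition at the bifurcation point $\beta p=1$, where $p$ is the self-overlap. A first-order pure transition should give a glass order parameter that grows smoothly from infinite temperature. Later replica calculations found replica symmetry breaking in models of both kinds [3,4].

On the rigorous side, Panchenko proved that the limit (2) exists and is given by a Parisi formula [5,6]. At prescribed $p$ he characterized the RS region by a one-parameter family of integral inequalities, and gave a spin-one example in which they fail although $\beta p<1$ [5]. The related threshold of the spiked Wigner model is also given by a variational formula [7]. It agrees with the bifurcation point if the spin distribution is assumed to be sub-Gaussian with the optimal constant [8,9]. Sharp phase boundaries have recently been obtained for particular spins [10,11].

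We show that for symmetric spins the sub-Gaussian property need not be assumed: it follows from the stability of the annealed solution. For a symmetric $d\times d$ matrix $P$ put
$$\varphi_\beta(P)=\ln\int e^{\beta^2\sigma\cdot P\sigma/2}d\mu-\frac{\beta^2}4|P|^2,\qquad d\nu_P\propto e^{\beta^2\sigma\cdot P\sigma/2}d\mu,\tag{3}$$
where $\nu_P$ is normalized. The annealed free energy is $f_a(\beta)=\max\varphi_\beta$. Let $\mathcal M_\beta$ be the compact set of maximizers. Each of them satisfies $P=\int\sigma\sigma^Td\nu_P$.

**Theorem 1.** *Let $\mu$ be a bounded reflection-symmetric distribution on $\mathbb R^d$. Then $f(\beta)=f_a(\beta)$ if and only if $\beta\|P\|\le1$ for some $P\in\mathcal M_\beta$. If $\beta\|P\|<1$ for all $P\in\mathcal M_\beta$, the system is paramagnetic.*

**Theorem 2.** *Let $d=1$ and let $\mu$ be symmetric. Let $\beta_*$ be the largest $\beta$ at which some $p\in\mathcal M_\beta$ has $\beta p\le1$.*

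*(a) We have $f=f_a$ exactly for $\beta\le\beta_*$. The system is paramagnetic for $\beta<\beta_*$ and has glass order for $\beta>1/A_2$. The function $f$ is not analytic on $(0,\infty)$.*

*(b) Suppose that $\mathcal M_{\beta_*}$ is a single point $p_*$. Then $\beta_*p_*=1$, and $f$ is differentiable but not analytic at $\beta_*$. The system is paramagnetic at $\beta_*$ and has glass order on an interval $(\beta_*,\beta_*+\varepsilon)$, with $\limsup_NQ_N\to0$ as $\beta\downarrow\beta_*$. The pure system with spin distribution $\nu_{p_*}$ has a second-order transition at the same $\beta_*$.*

*(c) If $\mu(\{\pm L\})\ge1/8$, then (b) applies and there is glass order for all $\beta>\beta_*$. This covers every symmetric $U$ with $n\le16$.*

For an operator without the symmetry, let $n(a)$ be the multiplicity of the eigenvalue $a$. Let $\ell$ be the number of sign changes of $n(a)-n(-a)$ as $a>0$ increases, zeros being skipped. Let $A_{2k+1}$ be the first nonzero odd moment, and put $M(y)=\mathrm{Tr}\,Ue^{yU^2}$.

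**Theorem 3.** *Let the spectrum of $U$ be asymmetric. There is glass order at all temperatures with at most $\ell-k$ exceptions. For small $\beta$, $R_{12}$ converges in probability to a number*
$$q=\Big(\frac{A_{2k+1}A_2^{\,k}}{2^k\,k!}\Big)^2\beta^{4k}\,(1+o(1)),\qquad\beta\to0.\tag{4}$$
*If $M$ has no positive zero, in particular if $\ell=k$, there is glass order at every temperature, and yet $f$ is not analytic on $(0,\infty)$.*

We begin the derivation with two standard estimates. We have $\mathbb Ee^{-\beta H}=e^{N\beta^2|R_{11}|^2/4}$, and for every $P$
$$e^{N\beta^2|R_{11}|^2/4}\,d\mu^N=e^{N\varphi_\beta(P)+N\beta^2|R_{11}-P|^2/4}\,d\nu_P^N.\tag{5}$$
By Cramér's theorem and Varadhan's lemma, $N^{-1}\ln\mathbb EZ$ tends to $\max_S[\beta^2|S|^2/4-I(S)]$, where $I$ is the rate function of $R_{11}$. Since $|S|^2=\max_P(2\,\mathrm{tr}\,PS-|P|^2)$, this maximum equals $f_a$ and is attained exactly on $\mathcal M_\beta$. Thus $f\le f_a$, and we have the first estimate:

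(i) For each $\delta>0$ there is $c>0$ such that configurations with $\mathrm{dist}(R_{11},\mathcal M_\beta)\ge\delta$ contribute at most $e^{N(f_a-c)}$ to $\mathbb EZ$ for large $N$.

The second estimate is Gaussian concentration:

(ii) The probability that $|\ln Z-\mathbb E\ln Z|\ge N\varepsilon$ is at most $2e^{-N\varepsilon^2/\beta^2L^4}$. Consequently, if $Y\ge0$ and $\mathbb EY\le e^{N(jf-c)}$ with $c>0$, then $Y/Z^j\to0$ in probability ($j=1,2$).

The next lemma is the only step in the proof of Theorem 1 that uses reflection symmetry.

**Lemma 1.** *Let $\mu$ be symmetric, $P\in\mathcal M_\beta$ and $\beta\|P\|\le1$. Then*
$$\int e^{h\cdot\sigma}d\nu_P<e^{|h|^2/2\beta}\qquad\text{for all }h\ne0.\tag{6}$$

*Proof.* Fix a unit vector $\xi$ and let $X=\sqrt\beta\,\xi\cdot\sigma$, with $\sigma$ distributed according to $\nu_P$. Then $u=\mathbb EX^2=\beta\,\xi\cdot P\xi\le1$. The inequality $\varphi_\beta(P+2y\,\xi\xi^T/\beta)\le\varphi_\beta(P)$ reads
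$$\mathbb Ee^{yX^2}\le e^{yu+y^2},\qquad y\in\mathbb R.$$
Expansion at $y=0$ gives $\mathrm{Var}(X^2)\le2$, so $\mathbb EX^4\le3$.

For the higher moments take $y=1$ and use $x^{2j}\le(j/e)^je^{x^2}$. This gives $\mathbb EX^{2j}\le a_j=e^2(j/e)^j$. Now $a_3=27/e<15$ and $a_{j+1}/a_j<j+1$, so $a_j<(2j-1)!!$ for all $j\ge3$.

Thus every even moment of $X$ is at most the standard Gaussian one, strictly so from the sixth on. The odd moments vanish. Summing the exponential series proves (6). ∎

We now apply the sub-Gaussian form of the second moment method [8]. Let $\nu$ satisfy (6), fix $\sigma^1$, and let $\Gamma$ be a $d\times d$ matrix of independent standard Gaussian variables. If $\theta>0$ and $\theta\beta\|R_{11}\|<1$, the Hubbard–Stratonovich identity gives
$$\begin{aligned}\int e^{\theta N\beta^2|R_{12}|^2/2}d\nu^N(\sigma^2)&=\mathbb E_\Gamma\int e^{\beta\sqrt{\theta/N}\sum_i\sigma_i^1\cdot\Gamma\sigma_i^2}\,d\nu^N(\sigma^2)\\&\le\mathbb E_\Gamma\,e^{\theta\beta\,\mathrm{tr}(\Gamma^TR_{11}\Gamma)/2}\le(1-\theta\beta\|R_{11}\|)^{-d^2/2}.\end{aligned}\tag{7}$$

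Suppose that $P\in\mathcal M_\beta$ and $\beta\|P\|\le1$. Put $B_P=\{|R_{11}-P|\le\delta\}$ and
$$Y=\int_{B_P}e^{-\beta H-N\beta^2|R_{11}|^2/4}\,d\nu_P^N.$$
By (5), $Z\ge e^{Nf_a}Y$. By the law of large numbers, $\mathbb EY=\nu_P^N(B_P)\to1$. Use (7) with $\theta=(1+2\beta\delta)^{-1}$, and bound the remaining part of the exponent by $|R_{12}|\le L^2$. Then
$$\mathbb EY^2=\iint_{B_P\times B_P}e^{N\beta^2|R_{12}|^2/2}\,d\nu_P^N\,d\nu_P^N\le C_\delta\,e^{N\beta^3L^4\delta}.$$
By the Paley–Zygmund inequality, $Z\ge e^{Nf_a}/4$ with probability at least $c_\delta e^{-N\beta^3L^4\delta}$. If $f<f_a$, this contradicts (ii) for small $\delta$. Hence $f=f_a$.

Suppose next that $\beta\|P\|<1$ throughout $\mathcal M_\beta$. Choose $\theta>1$ with $\theta\beta\|P\|<1$ on that set. Cover its $\delta/2$-neighborhood by finitely many balls of radius $\delta$ centered in it. For small $\delta$, (5) and (7) show that pairs in $B_P\times B_{P'}$ with $|R_{12}|\ge\varepsilon$ contribute to $\mathbb EZ^2$ at most
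$$C\exp\big[2Nf_a+N\beta^2\delta^2/2-(\theta-1)N\beta^2\varepsilon^2/2\big].$$
Take $\delta^2<(\theta-1)\varepsilon^2$. By (ii) these pairs have vanishing Gibbs weight. By (i) and (ii), so do the configurations outside the balls. Therefore $Q_N\to0$.

Conversely, suppose that $\beta\|P\|>1$ throughout $\mathcal M_\beta$. Then $\beta\|R_{11}\|\ge\theta>1$ when $R_{11}$ is near this set. We use the spectral test familiar from spiked matrices [8]. Weighting the law of $J$ by $e^{-\beta H(\sigma)}$ shifts $J$ by $\beta K$, where $K_{ij}=\sigma_i\cdot\sigma_j/N$. The matrix $K$ is positive semidefinite and $\|K\|=\|R_{11}\|$.

For a unit vector $\xi\in\mathbb R^N$, the largest eigenvalue of $J+\theta\xi\xi^T$ tends to $\theta+1/\theta>2$ [12]. Its law does not depend on $\xi$, and fixed deviations from the limit have exponentially small probability by Gaussian concentration. Let $\Omega=\{\lambda_{\max}(J)\le2+\varepsilon\}$ with $2+\varepsilon<\theta+1/\theta$. Together with (i), these facts give $\mathbb E[Z1_\Omega]\le e^{N(f_a-c)}$ for some $c>0$. Since the probability of $\Omega$ tends to one, (ii) excludes $f=f_a$. This proves Theorem 1.

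From now on $d=1$. To establish glass order we need conditions that every paramagnet satisfies, whether or not it is annealed. Let $m_\beta(r)$ and $p_\beta(r)$ be the first and second moments of $\nu_r$, and put
$$S_\beta=\{r:\ p_\beta(r)=r,\ \ m_\beta(r)=0,\ \ \beta r\le1\}.$$
For $r\ge0$ the function $p_\beta(r)$ is nondecreasing in $\beta$. In particular, all its fixed points lie in $[A_2,L^2]$.

**Lemma 2.** *Let $\mu$ have zero mean. If $Q_N\to0$ along a subsequence, then along it the distance from $R_{11}$ to $S_\beta$ tends to zero in probability under $\mathbb E\langle\cdot\rangle$. In particular, there is glass order if $S_\beta$ is empty.*

*Proof.* The first two conditions come from the cavity method. Let $\langle\cdot\rangle'$ be the Gibbs average with the last spin removed. The field $h=\beta\sum_{j<N}J_{Nj}\sigma_j$ on that spin is Gaussian, with covariance $\beta^2R_{12}+O(1/N)$. Since $J_{NN}\to0$, for every continuous $a(s,r)$ we have, in probability,
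$$\langle a(\sigma_N,R_{11})\rangle=D^{-1}\Big\langle\int a(s,R_{11})e^{sh}d\mu\Big\rangle'+o(1),\qquad D=\Big\langle\int e^{sh}d\mu\Big\rangle'.$$
Jensen's inequality gives $\int e^{sh}d\mu\ge1$. Hence $D\ge1$ and $\langle R_{12}^2\rangle'\le D^2\langle R_{12}^2\rangle+o(1)$. As $\mathbb ED^2$ is bounded, $\langle R_{12}^2\rangle'\to0$ in probability.

The variance of the numerator with respect to the $J_{Nj}$ is at most $C\langle|R_{12}|\rangle'+o(1)$. The numerator may therefore be replaced by its mean, which is $\langle\int a(s,R_{11})e^{\beta^2R_{11}s^2/2}d\mu\rangle'+o(1)$. This expression is unchanged when $a$ is replaced by $\bar a(r)=\int a(s,r)\,d\nu_r(s)$. So
$$\langle a(\sigma_N,R_{11})\rangle-\langle\bar a(R_{11})\rangle\to0\quad\text{in probability}.$$

For $a=s\,m_\beta(r)$, symmetry between sites gives $\mathbb E\langle a\rangle^2=\mathbb E\langle R_{12}\,m_\beta(R_{11})m_\beta(R_{22})\rangle\to0$, while $\bar a=m_\beta(r)^2$. For $a=(s^2-r)(p_\beta(r)-r)$, it gives $\mathbb E\langle a\rangle=0$, while $\bar a=(p_\beta(r)-r)^2$. Thus $m_\beta(R_{11})$ and $p_\beta(R_{11})-R_{11}$ tend to zero.

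For the third condition fix $\zeta>2$ and put $G=(\zeta-J)^{-1}$. In the expectations below we insert a Lipschitz cutoff in $\lambda_{\max}(J)$ that equals one up to a point above $2$ and vanishes before $\zeta$. Its derivative contributes exponentially small terms. Let $\psi=\psi(R_{11})$ be continuous and nonnegative, and let $T=\sigma^1\cdot G\sigma^1/N$. Gaussian integration by parts in $J$ gives
$$\mathbb E\Big\langle\psi\,\frac{\sigma^1\cdot JG\sigma^1}N\Big\rangle=\mathbb E\Big\langle\psi\Big[\Big(\frac{\mathrm{tr}\,G}N+\beta R_{11}\Big)T-\beta R_{12}\frac{\sigma^2\cdot G\sigma^1}N\Big]\Big\rangle+o(1).$$
The term with $R_{12}$ vanishes in the limit. Also $JG=\zeta G-1$, and by the semicircle law $\zeta-\mathrm{tr}\,G/N\to\kappa=(\zeta+\sqrt{\zeta^2-4})/2$. Therefore
$$\mathbb E\langle\psi\,(\kappa-\beta R_{11})\,T\rangle=\mathbb E\langle\psi R_{11}\rangle+o(1).$$
If $\psi$ is supported in $\{\beta r\ge\kappa\}$, the left side is nonpositive because $T\ge0$. Hence $\mathbb E\langle\psi R_{11}\rangle\to0$. Letting $\zeta\downarrow2$, so that $\kappa\downarrow1$, completes the proof. ∎

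We turn to Theorem 2. Let $\beta<\beta'$, $r\in\mathcal M_\beta$ and $r'\in\mathcal M_{\beta'}$. Adding the two maximality inequalities for $\beta^2r^2/4-I(r)$ gives $r\le r'$. Moreover, a limit of maximizers is a maximizer. Hence $\beta_*$ exists and lies in $[1/L^2,1/A_2]$, and $\beta r<1$ on $\mathcal M_\beta$ for $\beta<\beta_*$. Theorem 1 now gives the statements in (a) about $f_a$ and about paramagnetism. For $\beta>1/A_2$ the set $S_\beta$ is empty, so there is glass order.

To find a singularity, introduce the following analytic functions of $y>0$:
$$\Lambda(y)=\ln\int e^{ys^2}d\mu,\qquad b(y)=\sqrt{2y/\Lambda'(y)},\qquad\Psi(y)=\Lambda(y)-y\Lambda'(y)/2.\tag{8}$$
Each $r\in\mathcal M_\beta$ gives a point $y=\beta^2r/2$ with $b(y)=\beta$ and $\Psi(y)=f_a(\beta)$. Thus $f(b(y))=\Psi(y)$ at the uncountably many points that come from $\beta\le\beta_*$. If $f$ were analytic, this identity would hold for all $y>0$. It would then give $f=f_a$ also for $\beta>\beta_*$, which is false. This proves (a).

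Under the hypothesis of (b), all maximizers tend to $p_*$ as $\beta\to\beta_*$ from either side, so $\beta_*p_*=1$. The preceding argument, applied near $y=\beta_*^2p_*/2$, shows that $f$ is not analytic at $\beta_*$. Since the maximizer is unique, $f_a'(\beta_*)$ exists and equals $\beta_*p_*^2/2$. The convex function $f$ touches $f_a$ from below at $\beta_*$, so it has the same derivative there.

Fix $\delta>0$. By (i), (ii) and continuity in $\beta$, we have $|R_{11}-p_*|\le\delta$ with probability tending to one, for all $\beta$ close enough to $\beta_*$. Integration by parts gives
$$\frac1N\frac{d}{d\beta}\,\mathbb E\ln Z=\frac\beta2\big(\mathbb E\langle R_{11}^2\rangle-Q_N\big).$$
For $\beta\ge\beta_*$, convexity bounds the lower limit of the left side from below by $f'(\beta_*)$. Hence $\limsup Q_N\le(p_*+\delta)^2-\beta_*p_*^2/\beta$. This proves paramagnetism at $\beta_*$ and the continuous onset.

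Next, $\varphi_\beta'(r)=\beta^2(p_\beta(r)-r)/2$, and the analytic function $\varphi_{\beta_*}$ has a strict maximum at $p_*$. So $p_{\beta_*}(r)>r$ on some interval $(p_*-2\delta,p_*)$. For $\beta>\beta_*$ the same inequality holds for $p_\beta$, while every $r\in S_\beta$ satisfies $r\le1/\beta<p_*$. Thus $S_\beta$ has no point within distance $2\delta$ of $p_*$, and Lemma 2 gives glass order just above $\beta_*$. Finally, $\nu_{p_*}$ has variance $1/\beta_*$, so (6) is precisely condition (1) for this distribution. This proves (b).

For (c), rescale so that $L=1$. Since $\mathrm{Var}(s^2)\le1/4$, the function $\varphi_\beta$ is strictly concave when $\beta^2<8$. Take $\beta=2.8$ and $r=1/\beta=5/14$, so that $\beta^2r/2=1.4$. The function $(u-r)e^{1.4u}$ increases for $u\ge0$, and $e^{1.4}>4$. Therefore
$$\int(s^2-r)e^{1.4s^2}d\mu>\frac18\cdot\frac9{14}\cdot4-\frac78\cdot\frac5{14}>0.$$
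So the maximizer at $\beta=2.8$ exceeds $1/\beta$, and $\beta_*<2.8$. By concavity, $\mathcal M_{\beta_*}$ is a single point and $p_{\beta_*}(r)>r$ for all $0\le r<p_*$. Hence $S_\beta$ is empty for every $\beta>\beta_*$. Theorem 2 is proved.

We now drop the symmetry and prove Theorem 3. If glass order is absent at $\beta$, Lemma 2 gives a point $r\in S_\beta$. Then $y=\beta^2r/2$ is a positive zero of
$$M(y)=\sum_{a>0}a\,[n(a)-n(-a)]\,e^{ya^2},$$
and this zero determines $\beta=b(y)$. By Descartes' rule for exponential sums [13], $M$ has at most $\ell$ real zeros, counted with multiplicity. The zero at $y=0$ has multiplicity $k$, since $M^{(j)}(0)=nA_{2j+1}$. There are therefore at most $\ell-k$ exceptional temperatures.

The remaining statements involve the RS equations. Let $m(h,y)$ and $V(h,y)$ be the mean and variance of $s$ under the weight $e^{hs+ys^2}d\mu$. With $z$ a standard Gaussian variable, put
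$$q=\mathbb E\,m(\sqrt v z,y)^2,\qquad\chi=\mathbb E\,V(\sqrt vz,y),\qquad p=q+\chi.$$
The RS equations and the RS free energy are
$$v=\beta^2q,\qquad2y=\beta^2\chi,\qquad f_{RS}=\mathbb E\ln\int e^{\sqrt vzs+ys^2}d\mu-\frac{\beta^2}4(p^2-q^2).\tag{9}$$
We use the following high-temperature theorem [14, Sec. 1.12]. There is $\beta_0>0$ such that for $\beta<\beta_0$ the equations (9) have a unique solution, $R_{12}\to q$ and $R_{11}\to p$ in probability, and $f=f_{RS}$.

Since $|m(h,y)-m(0,y)|\le L^2|h|$, the triangle inequality gives $\big|\sqrt q-|m(0,y)|\big|\le L^2\beta\sqrt q$. As $\beta\to0$, we have $y\sim\beta^2A_2/2$ and $m(0,y)\sim A_{2k+1}y^k/k!$. This proves (4).

For the singularity we first show that no solution of (9) with $v>0$ has $f_{RS}=f$ when $\beta$ is large. Let $s_-<0<s_+$ be the extreme eigenvalues of $U$. Replacing $U$ by $-U$ if necessary, assume $s_+\ge|s_-|$. With $\gamma$ the standard Gaussian density, put
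$$u(x)=s_-^2\,\mathbb P(z<x)+s_+^2\,\mathbb P(z>x),\qquad w(x)=(s_+-s_-)\gamma(x),\qquad W=w\sqrt u.$$
The stationary points of $W$ solve
$$2x\,u(x)=-(s_+^2-s_-^2)\gamma(x).\tag{10}$$
Any solution has $x\le0$, and on that half-line $\gamma/u$ decreases with $|x|$. So the solution is unique, and it gives the maximum $W_*>0$ of $W$.

Consider solutions of (9) with $v>0$ and $\beta\to\infty$, and put $c=\beta\chi$. Integration by parts gives $\mathbb E[z\,m]=c\sqrt q$, so $c\le1$ by the Cauchy–Schwarz inequality. Since $\int e^{hs+ys^2}d\mu\ge1$, the value $s=0$ has weight at most $\mu(\{0\})<1$. Thus $p$, and with it $q=p-c/\beta$, stays away from zero.

Pass to a subsequence on which $q$ and $c$ converge. The one-site exponent $\beta(\sqrt q\,zs+cs^2/2)$ is convex in $s$. In the limit it selects $s_+$ for $z>x$ and $s_-$ for $z<x$, where $x=-c(s_++s_-)/(2\sqrt q)$. Consequently $q=u(x)$ and $c\sqrt q=w(x)$, and these relations imply (10). Substitution in (9) gives $f_{RS}/\beta\to W(x)=W_*$.

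The true free energy obeys $f/\beta\le\limsup N^{-1}\mathbb E\max(-H)$, and we claim that this bound is strictly less than $W_*$. Apart from its diagonal terms, which contribute $o(N)$, $H$ is affine in each spin. So it suffices to maximize over $\{s_-,s_+\}^N$. Divide this set into $N+1$ classes according to the fraction $\mathbb P(z>x)$ of spins equal to $s_+$. By Gaussian concentration the classes can be treated separately, with an error $o(N)$. The two classes with $x=\pm\infty$ have expected maximum zero.

On any other class $R_{11}=u(x)$ is constant. Let $z_i$ be independent standard Gaussian variables, $\lambda>0$ and $0<t\le u$. Guerra's interpolation [15] between $-\lambda H$ and $\lambda\sqrt t\sum z_i\sigma_i$ has derivative $N\lambda^2[(u-t)^2-\mathbb E\langle(R_{12}-t)^2\rangle]/4$. Therefore
$$\frac\lambda N\,\mathbb E\max(-H)\le\frac1N\,\mathbb E\ln\sum_{\rm class}e^{\lambda\sqrt t\sum_iz_i\sigma_i}+\frac{\lambda^2}4(u-t)^2\le\lambda\sqrt t\,w+\frac C{\lambda\sqrt t}+\frac{\lambda^2}4(u-t)^2.$$
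For the second inequality, write $z_i=(z_i-x)+x$, use that $\sum\sigma_i$ is constant on the class, and extend the sum to all of $\{s_-,s_+\}^N$. The remainder is $\mathbb E\ln(1+e^{-\lambda\sqrt t(s_+-s_-)|z-x|})$, which is at most $C/(\lambda\sqrt t)$ uniformly in $x$.

For large $\lambda$ choose $t=u-w/(\lambda\sqrt u)$, so that $\lambda\sqrt t\le\lambda\sqrt u-w/(2u)$. Using $w^2/u\ge W^2/L^4$, we obtain
$$\frac1N\,\mathbb E\max(-H)\le W-\frac{W^2}{4\lambda L^4}+\frac{C'}{\lambda^2}\le W_*-\frac{W_*^2}{4\lambda L^4}+\frac{C'}{\lambda^2}.$$
The right side is less than $W_*$ for a large fixed $\lambda$, which proves the claim. Hence there is $\beta_1$ such that $f_{RS}\ne f$ for all solutions with $v>0$ and $\beta>\beta_1$.

Suppose now that $M$ has no positive zero and that $f$ is analytic. We reach a contradiction by a parity argument, in the spirit of analytic bifurcation theory [16]. The functions $q$, $\chi$ and $f_{RS}$, with $\beta=\sqrt{2y/\chi}$, are analytic on the open quadrant $v,y>0$. This is seen by writing the Gaussian averages as integrals over $h=\sqrt vz$. Let $\mathcal C$ be the analytic subset of the quadrant defined by
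$$v\chi=2yq,\qquad f(\beta)=f_{RS}.$$

For each $\beta<\beta_0$ the set $\mathcal C$ has exactly one point. Indeed, the unique solution of (9) has $y>0$, and it has $v>0$ because $M(y)\ne0$. By uniqueness and compactness this point depends continuously on $\beta$. In particular, $\mathcal C$ is not the whole quadrant. A proper real-analytic subset of a planar domain is a locally finite graph in which every vertex has even degree [17].

On $\mathcal C$ we have $\beta\le\beta_1$, so $v$ and $y$ are bounded. The part of $\mathcal C$ with $\beta\ge\beta_0/2$ stays away from $y=0$, since $2y=\beta^2\chi$ and $\chi>0$ on the closed quadrant. It also stays away from $v=0$, since a limit point there would have $M(y)=0$. This part is therefore a finite graph. Its only vertex of odd degree is the endpoint at $\beta=\beta_0/2$. No such graph exists, and Theorem 3 is proved.

We thus arrive at the exact form of the symmetry rule. *The random system built on $U$ is paramagnetic on an interval of temperatures if and only if the spectrum of $U$ is reflection symmetric.* The pure system that is tied to a continuous transition, as in Theorem 2(b), is the one built on the self-consistent distribution $\nu_{p_*}$ rather than on $\mu$.

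As a first example take the quadrupolar family $U=Q+\eta V$ of [1], with eigenvalues $-2$ and $1\pm\sqrt3\,\eta$, $\eta\ge0$. For $\eta=1/\sqrt3$ the spectrum is symmetric. By Theorem 2(c), glass order sets in continuously, exactly at the root of $2(4\beta-1)e^{2\beta}=1$. For every other $\eta$, two eigenvalues have the same sign and the third has the largest modulus, so $\ell=k=1$. Glass order is then present at all temperatures, as predicted in [1]. However, the free energy has a singularity at a finite temperature.

We can also say how far the order of the pure transition predicts the paramagnetic phase. Condition (1) forces $A_3=0$. For $n\le4$, Newton's identities with $A_1=A_3=0$ make the characteristic polynomial even or odd, so the spectrum is symmetric. Conversely, a symmetric $U$ with $n\le6$ has $L^2\le3A_2$. Then $A_{2j}\le3^{j-1}A_2^j\le(2j-1)!!\,A_2^j$, strictly for $j\ge3$, and (1) holds. So a second-order pure transition implies a paramagnetic phase for $n\le4$, and the converse holds for $n\le6$. Both bounds are sharp.

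For $n=5$ take $U=\mathrm{diag}(-9,-5,-1,7,8)$. Here $A_1=A_3=0$, $A_2=44$ and $A_5=-2520$. The variable $X=s/\sqrt{44}$ satisfies $X^2\le2$, so $\mathbb E|X|^j\le2^{j/2-1}$ for $j\ge2$. Put $t_j=(\sqrt2|h|)^j/j!$. The arithmetic–geometric mean inequality gives $t_{2j+1}\le\frac12t_{2j}+\frac35t_{2j+2}$ for $j\ge2$. Hence
$$\mathbb Ee^{hX}\le1+\frac{h^2}2+\frac12\sum_{j\ge4}t_j\le1+\frac{h^2}2+\frac{3h^4}{4!}+\frac{21}{10}\sum_{j\ge3}\frac{2^{j-1}h^{2j}}{(2j)!}<e^{h^2/2}$$
for $h\ne0$, because $\frac{21}{10}2^{j-1}<(2j-1)!!$ when $j\ge3$. The pure transition is of second order. Yet $\ell=k=2$, so the random system has glass order at every temperature, with $q\propto\beta^8$ as $\beta\to0$.

For $n=7$ take $U=\mathrm{diag}(1,-1,0,0,0,0,0)$. Here $A_4=2/7>3A_2^2$, so (1) fails and the pure transition is of first order. Yet by Theorem 2(c) the random system has a paramagnetic phase. It ends in a continuous glass transition at the root of $2(\beta-1)e^{\beta/2}=5$.

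Three limitations should be noted. If the annealed maximizer jumps across $1/\beta$ at $\beta_*$, the system may remain paramagnetic after $f$ has separated from $f_a$, as in Region 3 of [5]. In that case we locate the end of the annealed phase but not that of the paramagnetic phase. For asymmetric operators we prove the existence of a singularity only when $M$ has no positive zero. Finally, we do not determine the pattern of replica symmetry breaking.

In conclusion, the existence of a paramagnetic phase is decided by the symmetry of the spectrum and not by the order of the pure transition. For every bounded symmetric spin, scalar or vector, the single inequality $\beta\|P\|\le1$ at an annealed maximizer describes the annealed phase exactly. Without the symmetry, glass order is present at all but finitely many temperatures, but this does not remove the phase transition.
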